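\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Short constructions of singular solutions]
{Short constructions of singular solutions to the complex
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Wang and W.~Wang recently showed that the equation
$\det(u_{i\bar j})=1$ has
(i) a bounded solution that is almost everywhere discontinuous and
nowhere differentiable,
(ii) continuous solutions outside $W^{2,1}_{\mathrm{loc}}$, one of which
exhausts $\bC^2$, and
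(iii) a continuous solution whose Laplacian is not absolutely continuous.
We give shorter proofs of all these results. They rest on an explicit
exponential formula, on a single supremum defined on the whole of $\bC^2$,
and on a pair of barriers for the Dirichlet problem in a ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weak solutions of the complex Monge--Amp\`ere equation may be irregular
even if the density is constant. This paper concerns the equation
\begin{equation}\label{MA}
\det(u_{i\bar j})=1
\end{equation}
in two complex variables. By a \emph{solution} we mean a locally bounded
plurisubharmonic function with $(dd^cu)^2=\beta_2:=(dd^c|z|^2)^2$ in the
sense of Bedford and Taylor. A continuous solution is automatically a
viscosity solution; see Section~\ref{sec:pre}. We write $\bD$ for the unit
disk.

J.~Wang and W.~Wang found in \cite{WW1} a solution that lies in
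$W^{2,1}_{\mathrm{loc}}$ but is not Dini continuous. In \cite{WW2} they
showed that much worse behavior occurs. Our purpose is to reprove the
following five results of \cite{WW2}, which we number as they do.

\begin{theo}\label{thm1}
Equation \eqref{MA} has a non-proper solution $u_1$ on $\bD\times\bC$,
continuous on $\overline\bD\times\bC$, which is neither Dini continuous nor
in $W^{2,1}_{\mathrm{loc}}(\bD\times\bC)$.
\end{theo}

Continuity itself can fail.

\begin{theo}\label{thm2}
Equation \eqref{MA} has a bounded solution $u_2$ on $\bD^2$ which is
discontinuous at almost every point, differentiable at no point, and not in
$W^{2,1}_{\mathrm{loc}}(\bD^2)$.
\end{theo}

Regularity is not restored by requiring the solution to be entire, proper
and symmetric.

\begin{theo}\label{thm3}
Equation \eqref{MA} has a continuous solution $u_3$ on $\bC^2$ which tends
to $+\infty$ at infinity and is invariant under the action
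$(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2)$, but which is not Dini
continuous, not in $W^{2,1}_{\mathrm{loc}}(\bC^2)$, and not in
$W^{1,p}_{\mathrm{loc}}(\bC^2)$ for any $p>2$.
\end{theo}

\begin{cor}\label{cor}
On some bounded hyperconvex domain $\Omega\subset\bC^2$, equation
\eqref{MA} has a solution in $C(\overline\Omega)$ which vanishes on
$\partial\Omega$ and is neither Dini continuous nor in
$W^{2,1}_{\mathrm{loc}}(\Omega)$. The action in Theorem~\ref{thm3}
preserves the domain and the solution.
\end{cor}

As noted in \cite{WW2}, the corollary settles a question of B{\l}ocki
\cite[Question~23]{DGZ} in the negative. Hung, Liu and Trudinger \cite{HLT}
use it to show that their interior estimate needs a gradient bound.

\begin{theo}\label{thm4}
Equation \eqref{MA} has a solution $u_4$ on $\bD^2$, continuous on
$\overline{\bD^2}$, such that the measure $\Delta u_4$ charges a set of
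Lebesgue measure zero.
\end{theo}

Examples in $\bC^n$ are obtained, as usual, by adding
$|z_3|^2+\dots+|z_n|^2$.

The only earlier proofs we know are those of \cite{WW2}. There all four
solutions are partial Legendre transforms of harmonic functions of three
real variables. Most of the work goes into Theorems~\ref{thm3}
and~\ref{thm4}, where the transform must be controlled near the singular
set, and these are the proofs that we shorten most. We now describe our
constructions and their sources.

For $u_1$ and $u_2$ we need no transform. We use the formula
\[
u=e^{\varphi(z_1)}|z_2+2|^2+h(z_1),\qquad h_{z_1\bar z_1}=e^{-\varphi},
\]
where $\varphi$ is a sum of logarithmic poles. For linear $\varphi$ this is
essentially Warren's solution \cite{War}. For a single pole it gives the
two-dimensional example of B{\l}ocki \cite{Blo} and He \cite{He}, and a
toric family in \cite{WW1}; see also \cite{PZ} for solutions quadratic in
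one variable. From \cite{WW2} we take the use of convergent and of dense
sequences of poles, the oscillation of size $1/k$ at scale $2^{-k}$, and
the use of integrability to exclude differentiability. We rule out
$W^{2,1}$ by unbounded variation along a real segment, so that values need
only be compared along two sequences.

For $u_3$ we keep the strategy of \cite{WW2}, which is to superpose
translates of the harmonic dual of Warren's solution and take the Legendre
transform. This is a form of the Gibbons--Hawking construction
\cite{GH,HKLR}. The proof of properness is also that of \cite{WW2}. We make
two changes. First, we separate the logarithmic terms from a continuous
remainder before taking the supremum. The resulting formula is valid on all
of $\bC^2$, and its continuity follows from semicontinuity, with no
separate treatment of the poles, their limit, or the coordinate axes.
Second, we average the translates over a segment. The remainder then
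becomes $C^1$ in the dual variable $t>0$, and the whole singularity
estimate reduces to testing the supremum at $t=1+1/k$.

For $u_4$ we solve the Dirichlet problem in a ball with boundary values
$g(z_1)$. If $\Delta g\ge 8/\operatorname{dist}(\cdot,E)$, then translates
of the B{\l}ocki--He example force
$u=g+O(\operatorname{dist}(z_1,E))$. When $E$ is the Cantor set, $u$
therefore inherits the mass that $\Delta g$ puts on $E$. This replaces the
weighted Newton potential of \cite{WW2}, together with its regularization,
convexity estimates and error terms. The idea of including the potential of
the Cantor measure is from \cite{WW2}. Barriers of Pogorelov type placed
along a Cantor set were used for the real equation by Mooney \cite{Moo}.

\smallskip
\noindent{\it Organization.}
Section~\ref{sec:pre} lists the classical results we quote and proves three
elementary lemmas. The remaining sections are independent of one another.
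Section~\ref{sec:exp} proves Theorems~\ref{thm1} and~\ref{thm2},
Section~\ref{sec:exh} proves Theorem~\ref{thm3} and Corollary~\ref{cor},
and Section~\ref{sec:cantor} proves Theorem~\ref{thm4}. No result of
\cite{WW1,WW2} is assumed.

\section{Preliminaries}\label{sec:pre}

We write $D(w,r)$ for an open disk in $\bC$ and $\lambda$ for planar
Lebesgue measure. The following facts about functions on open subsets of
$\bC^2$ are classical.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1}
For locally bounded plurisubharmonic $u$ and $v$, the product
$dd^cu\wedge dd^cv:=dd^c(u\,dd^cv)$ is a positive measure, symmetric and
additive in $u$ and $v$. It does not charge pluripolar sets, and it is
weakly continuous along decreasing sequences with locally bounded limits
\cite{BT82}.

\item\label{P2}
A continuous function that is plurisubharmonic outside a closed pluripolar
set is plurisubharmonic \cite[Chapter~I, Theorem~5.24]{Dem}. If it is a
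solution outside that set, it is therefore a solution everywhere,
by~\ref{P1}.

\item\label{P3}
Let $B$ be a ball. Every continuous function on $\partial B$ is the
boundary value of a solution in $C(\overline B)$. If
$u,v\in C(\overline B)$ are plurisubharmonic in $B$, $u\le v$ on
$\partial B$, and $(dd^cu)^2\ge(dd^cv)^2$, then $u\le v$ in $B$
\cite{BT76}.

\item\label{P4}
Continuous solutions of \eqref{MA} are viscosity solutions
\cite{EGZ,WangY}.
\end{enumerate}
By the definition in \ref{P1}, a locally bounded subharmonic function $g$
of $z_1$ alone satisfies $(dd^cg)^2=0$.

We detect irregularity on slices. If $u$ is of class $W^{m,p}$ on a bidisk,
then $u(\cdot,z_2)$ is of class $W^{m,p}$ for almost every $z_2$. Moreover,
a compactly supported $f\in W^{2,1}(\bR^2)$ satisfies
\[
f(x,y)=\int_{-\infty}^x\int_{-\infty}^y f_{xy}
\qquad\text{almost everywhere.}
\]
Using a cutoff, we obtain:
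\begin{enumerate}[label=(P\arabic*),leftmargin=*,start=5]
\item\label{P5}
A function of class $W^{2,1}_{\mathrm{loc}}$ in a planar domain agrees
almost everywhere with a continuous function that has bounded variation on
each compact horizontal segment.
\end{enumerate}

Throughout the paper, for $k\ge1$,
\[
a_k=2^{-k},\qquad b_k=\tfrac34\,2^{-k},\qquad m_k=\frac1{2k(k+1)}.
\]
Thus $a_{k+1}<b_k<a_k$ and $\sum_{j\ge k}m_j=1/(2k)$. A function $u$ is
\emph{Dini continuous at $q$} if
$\omega(r)=\sup_{|z-q|\le r}|u(z)-u(q)|$ is integrable near $r=0$ with
respect to $dr/r$.

\begin{lem}\label{lem:osc}
Let $u$ be continuous near $q=(0,q_2)\in\bC^2$. Suppose that there are
$c>0$ and $k_0$ such that
\[
u(b_k,z_2)-u(a_k,z_2)\ge c/k
\]
for all $k\ge k_0$ and all $z_2$ in a neighborhood of $q_2$. Then $u$ is
not Dini continuous at $q$, and in no neighborhood of $q$ is it of class
$W^{2,1}$, or of class $W^{1,p}$ with $p>2$.
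\end{lem}

\begin{proof}
For large $k$ we have $2\omega(2^{-k})\ge c/k$. Since $\omega$ is
nondecreasing and $\sum1/k=\infty$, the Dini integral diverges. For every
$z_2$ near $q_2$, the continuous function $u(\cdot,z_2)$ has infinite
variation on every segment $[0,\eps]$, and is not H\"older continuous on
any such segment. By \ref{P5} and Morrey's embedding, this slice is neither
$W^{2,1}$ nor $W^{1,p}$, $p>2$, near $0$.
\end{proof}

To a sequence $(p_k)$ in $\bD$ we attach the logarithmic potential
\begin{equation}\label{phi}
\varphi(w)=\sum_{k\ge1}m_k\log|w-p_k|.
\end{equation}
It is subharmonic on $\bC$, finite almost everywhere, harmonic off the
closure of $\{p_k\}$, and equal to $-\infty$ at each $p_k$. Let $\varphi_0$
be the potential of the sequence $(a_k)$, and put
$A=\{0,a_1,a_2,\dots\}$.

\begin{lem}\label{lem:phi}
The function $\varphi_0:\bC\to[-\infty,\infty)$ is continuous, it equals
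$-\infty$ exactly on $A$, and $\varphi_0(b_k)\ge-2-\log k$.
\end{lem}

\begin{proof}
Since $\sum km_k=\infty$, we have $\varphi_0(0)=-\infty$. So $\varphi_0$ is
harmonic off $A$ and equals $-\infty$ on $A$, where continuity follows from
upper semicontinuity. Since $|b_k-a_j|\ge2^{-2-\min(j,k)}$,
\[
-\varphi_0(b_k)\le\sum_{j\ge1}m_j\bigl(2+\min(j,k)\bigr)
=1+\sum_{i=1}^k\frac1{2i}\le2+\log k.\qedhere
\]
\end{proof}

The last lemma is the classical Legendre transform computation
\cite{HKLR}, which also underlies \cite[Theorems~1.6 and~1.7]{WW2}. It is
needed only in Section~\ref{sec:exh}.

\begin{lem}\label{lem:leg}
Let $v(w,t)$ be harmonic on an open subset of $\bC\times\bR$, with
$v_{tt}>0$. Let $t=t(w,\zeta)$ be a smooth function on an open subset of
$\bC^2$ with $v_t(w,t)=\zeta+\bar\zeta$, and put
$f=t(\zeta+\bar\zeta)-v(w,t)$. Then $2f$ is a smooth solution.
\end{lem}

\begin{proof}
We have $f_\zeta=t$ and $f_w=-v_w$, while $t_{\bar\zeta}=1/v_{tt}$ and
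$t_{\bar w}=-v_{t\bar w}/v_{tt}$. Hence
\[
f_{\zeta\bar\zeta}=\frac1{v_{tt}}>0,\qquad
f_{\zeta\bar w}=-\frac{v_{t\bar w}}{v_{tt}},\qquad
f_{w\bar w}=-v_{w\bar w}+\frac{|v_{tw}|^2}{v_{tt}}.
\]
The determinant is $-v_{w\bar w}/v_{tt}=1/4$.
\end{proof}

\section{Singular solutions from exponentials of potentials}\label{sec:exp}

\subsection{Construction}
Let $\varphi$ be as in \eqref{phi}. Since $\sum2m_k=1$, Jensen's inequality
gives
\begin{equation}\label{L3}
e^{-3\varphi(w)}\le\sum_{k\ge1}2m_k|w-p_k|^{-3/2}
\in L^1_{\mathrm{loc}}(\bC).
\end{equation}
As $\log|w|\in W^{1,3/2}_{\mathrm{loc}}$, H\"older's inequality shows that
the subharmonic function
\[
h(w)=\frac2\pi\int_{D(0,2)}\log|w-\xi|\,e^{-\varphi(\xi)}\,d\lambda(\xi)
\]
belongs to $C^1(\bC)$. On $D(0,2)$ it satisfies $h_{w\bar w}=e^{-\varphi}$
in the sense of distributions.

\begin{prop}\label{prop:exp}
The function $u=e^{\varphi(z_1)}|z_2+2|^2+h(z_1)$ is a solution on
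$D(0,2)\times\bC$.
\end{prop}

\begin{proof}
Write $u=f+h$. The function $f=\exp(\varphi+2\log|z_2+2|)$ is
plurisubharmonic and locally bounded. Replacing $\log|w-p_k|$ by $\log3$ in
\eqref{phi} for all $k>N$ gives plurisubharmonic functions $f_N\searrow f$.
Off finitely many complex lines, $f_N$ is locally the squared modulus of a
holomorphic function. By \ref{P1}, $(dd^cf_N)^2=0$, and so $(dd^cf)^2=0$.
Also $(dd^ch)^2=0$ and $f\,dd^ch=|z_2+2|^2\,dd^c|z_1|^2$. Therefore
\[
(dd^cu)^2=2\,dd^c(f\,dd^ch)=2\,dd^c|z_2|^2\wedge dd^c|z_1|^2=\beta_2.
\qedhere
\]
\end{proof}

\subsection{A convergent sequence of poles}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u_1$ be given by Proposition~\ref{prop:exp} with $\varphi=\varphi_0$.
By Lemma~\ref{lem:phi} it is continuous on $D(0,2)\times\bC$. It is
constant on $\{0\}\times\bC$, so it is not proper. For $z_2\in\bD$,
\[
u_1(b_k,z_2)-u_1(a_k,z_2)\ge e^{\varphi_0(b_k)}+h(b_k)-h(a_k)
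\ge\frac{e^{-2}}k-C2^{-k},
\]
and Lemma~\ref{lem:osc} applies at the origin.
\end{proof}

\subsection{A dense sequence of poles}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $(p_k)$ dense in $\bD$, and let $u_2$ be the restriction to $\bD^2$ of
the solution in Proposition~\ref{prop:exp}. It is bounded. Fix
$(z_1,z_2)\in\bD^2$, and note that $|z_2+2|>1$.

Suppose that $\varphi(z_1)>-\infty$, as is the case for almost every $z_1$.
The function $u_2(\cdot,z_2)-h$ is positive at $z_1$ and vanishes on the
dense set $\{p_k\}$. So $u_2(\cdot,z_2)$ is discontinuous at $z_1$.

Suppose that $\varphi(z_1)=-\infty$. Since $h\in C^1$, differentiability of
$u_2$ at $(z_1,z_2)$ would give $e^{\varphi(w)}\le C|w-z_1|$ near $z_1$.
This contradicts \eqref{L3}.

Thus $u_2$ is discontinuous almost everywhere and differentiable nowhere.
Finally, a subharmonic function is the limit of its averages over shrinking
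disks, so it is continuous if it agrees almost everywhere with a continuous
function. Every slice $u_2(\cdot,z_2)$ is subharmonic and discontinuous. By
\ref{P5}, no slice lies in $W^{2,1}_{\mathrm{loc}}(\bD)$, and hence
$u_2\notin W^{2,1}_{\mathrm{loc}}(\bD^2)$.
\end{proof}

\section{A singular exhaustion of \texorpdfstring{$\bC^2$}{C2}}
\label{sec:exh}

\subsection{Construction}
For $(w,t)\in\bC\times\bR$ put $R=\sqrt{|w|^2+t^2}$,
$t_\pm=\max(\pm t,0)$, and
\[
K(w,t)=|t|\log(|t|+R)-R,\qquad K(0,0)=0.
\]
The function $K$ is continuous, and its derivative with respect to $|w|$ is
$-|w|/(|t|+R)\in[-1,0]$. So $K$ is $1$-Lipschitz in $w$, and
\begin{equation}\label{K}
K(0,t)-|w|\le K(w,t)\le K(0,t)=|t|\log(2|t|)-|t|.
\end{equation}
For $w\ne0$, the identity $(R+t)(R-t)=|w|^2$ gives
\[
H(w,t):=K(w,t)-2t_+\log|w|=-t\log(R-t)-R.
\]
With $r=|w|$ we find $H_t=-\log(R-t)$ and $rH_r=-(R+t)$. Hence
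$H_{tt}=1/R=-\Delta_wH$, and $H$ is harmonic and strictly convex in $t$ for
$w\neq0$. Up to a reflection and a constant factor, it is the dual of
Warren's solution used in \cite{WW2}.

Define
\begin{equation}\label{Q}
Q(w,t)=K(w,t)+\sum_{k\ge1}m_k\int_1^2K(w-1-a_k,\,t-s)\,ds.
\end{equation}
Then $Q$ is continuous on $\bC\times\bR$ and $2$-Lipschitz in $w$. Since
$K(0,\cdot)$ is bounded below, \eqref{K} gives
\begin{equation}\label{Qbounds}
\begin{aligned}
Q(w,t)&\ge|t|\log(2|t|)-|t|-C(1+|w|)&&\text{for all }t,\\
Q(w,t)&\le C&&\text{for }|t|\le1.
\end{aligned}
\end{equation}
Let $v$ be defined by \eqref{Q} with $H$ in place of $K$, for $w$ outside
the compact set $\Sigma=\{0\}\cup(1+A)$. Differentiation under the sum and
the integral shows that $v$ is harmonic and $v_{tt}>0$. By the definition
of $H$,
\begin{equation}\label{v}
v(w,t)=Q(w,t)-2t_+\log|w|-\psi(t)\varphi_0(w-1),
\end{equation}
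where $\psi(t)=2\int_1^2(t-s)_+\,ds$. Note that $\psi=0$ for $t\le1$, that
$0<\psi\le2t$ for $t>1$, and that $\psi=(t-1)^2$ on $[1,2]$.

For \emph{every} $z\in\bC^2$ we now put $w=z_1z_2$ and
\begin{equation}\label{F}
\begin{gathered}
F(z,t)=2t_-\log|z_1|+2t_+\log|z_2|+\psi(t)\varphi_0(w-1)-Q(w,t),\\
u_3(z)=2\sup_{t\in\bR}F(z,t),
\end{gathered}
\end{equation}
with the convention $0\cdot(-\infty)=0$. Since $|z_1|$, $|z_2|$ and $w$ are
invariant under the circle action, so is $u_3$.

\subsection{Properness and continuity}
Testing with $t=0,\pm1$ and using \eqref{Qbounds}, we get
\begin{equation}\label{proper}
u_3(z)\ge4\log\max\{1,|z_1|,|z_2|\}-C.
\end{equation}
For $z$ in a bounded set, \eqref{Qbounds} also gives
$F(z,t)\le C(1+|t|)-|t|\log(2|t|)$. So $u_3$ is finite, and locally in $z$
the supremum may be taken over a fixed compact interval.

By Lemma~\ref{lem:phi}, each of the first three terms of $F$ has the form
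$\alpha(t)\ell(z)$, where $\alpha\ge0$ is continuous and
$\ell:\bC^2\to[-\infty,\infty)$ is continuous. Such a product is continuous
in $z$ for fixed $t$. Hence $u_3$ is lower semicontinuous, being a supremum
of continuous functions. The product is also upper semicontinuous in
$(z,t)$, since it is the decreasing limit of $\alpha\max(\ell,-N)$. As $t$
ranges over a compact interval, the supremum is attained and $u_3$ is upper
semicontinuous. Thus $u_3$ is continuous, and by \eqref{proper} it is an
exhaustion.

\subsection{Verification of the equation}
The set $Z=\{z_1z_2\in\Sigma\}$ is closed. It is pluripolar, because
$\log|w|+\varphi_0(w-1)=-\infty$ on it. Off $Z$ we use the local
holomorphic coordinates $(w,\zeta)$ given by
$(z_1,z_2)=(e^{-\zeta},we^{\zeta})$, a map with Jacobian determinant $1$.
By \eqref{v},
\begin{equation}\label{Fv}
F(z,t)=-2t\log|z_1|-v(w,t)=t(\zeta+\bar\zeta)-v(w,t).
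\end{equation}
The maximum is attained at the unique root of $v_t(w,t)=\zeta+\bar\zeta$,
which is smooth in $(w,\zeta)$ since $v_{tt}>0$. By Lemma~\ref{lem:leg},
$u_3$ is a solution off $Z$. By \ref{P2}, it is a solution on $\bC^2$.

Formula \eqref{Fv} also shows that $F(z,\cdot)$ is concave for $z\notin Z$.
By continuity in $z$ for each fixed $t$, it is concave for all $z$.

\subsection{Singular behavior}
For $t>0$ the derivative
\[
Q_t=\log(t+R)+\sum_{k\ge1}m_k
\bigl(K(w-1-a_k,t-1)-K(w-1-a_k,t-2)\bigr)
\]
exists and is continuous in $(w,t)$. We may therefore fix $\rho>1$ so large
that
\[
2\log|z_2|-Q_t(w,t)\ge1
\qquad\text{for }z_2\in D(\rho,1),\quad|w|\le2,\quad1\le t\le2.
\]
For $\xi\in\bD$ and $z_2\in D(\rho,1)$, put
$z=\bigl((1+\xi)/z_2,\,z_2\bigr)$ and $U(\xi,z_2)=\frac12u_3(z)$. For
$t>0$ we have
\[
F(z,t)=G(\xi,t)+\psi(t)\varphi_0(\xi),\qquad
G(\xi,t):=2t\log|z_2|-Q(1+\xi,t).
\]
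Here $G$ is $2$-Lipschitz in $\xi$, and $G_t\ge1$ for $1\le t\le2$.

At $\xi=a_k$, the concave function $F(z,\cdot)$ equals $-\infty$ for $t>1$
and has positive left derivative at $t=1$. Hence
\[
U(a_k,z_2)=G(a_k,1).
\]
At $\xi=b_k$, we test with $t=1+1/k$ and use Lemma~\ref{lem:phi}:
\[
U(b_k,z_2)\ge G(b_k,1)+\frac1k-\frac{2+\log k}{k^2}.
\]
Subtracting, we obtain, for all large $k$ and all $z_2\in D(\rho,1)$,
\begin{equation}\label{gap}
U(b_k,z_2)-U(a_k,z_2)\ge\frac1k-\frac{2+\log k}{k^2}-2^{-k}\ge\frac1{2k}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We have shown that $u_3$ is an invariant continuous exhaustion and a
solution. By \eqref{gap}, Lemma~\ref{lem:osc} applies to $U$ at $(0,\rho)$.
Its conclusions are preserved by the biholomorphic change of variables
$(\xi,z_2)\mapsto z$, so they hold for $u_3$ at $q=(1/\rho,\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
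Choose $c>\max_{|z|\le|q|}u_3$, and let $\Omega$ be the component of
$\{u_3<c\}$ that contains the origin. It is bounded and contains $q$. It is
invariant because the action fixes the origin. The solution $u_3-c$ is
negative in $\Omega$ and zero on $\partial\Omega$, so $\Omega$ is
hyperconvex. This solution has the required singularity at $q$.
\end{proof}

\section{A singular Laplacian from barriers}\label{sec:cantor}

Let $B=\{|z|<2\}\subset\bC^2$, a ball that contains $\overline{\bD^2}$. For
a nonempty compact set $E\subset\bD$, write
$\delta(w)=\operatorname{dist}(w,E)$.

\subsection{The barriers}

\begin{prop}\label{prop:bar}
Let $g$ be a continuous subharmonic function on $\bC$ with
$\Delta g\ge8\delta^{-1}\lambda$ on $D(0,2)$. Let $u\in C(\overline B)$ be
the solution with $u=g(z_1)$ on $\partial B$. Then
\[
g(z_1)-4\delta(z_1)\le u(z)\le g(z_1)\qquad\text{in }B.
\]
\end{prop}

\begin{proof}
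Since $(dd^cg)^2=0$, the upper bound follows from \ref{P3}. For $a\in E$,
let $P=|z_1-a|\,(4+|z_2|^2)$. Where $z_1\ne a$,
\[
P_{1\bar1}=\frac{4+|z_2|^2}{4|z_1-a|},\qquad
P_{2\bar2}=|z_1-a|,\qquad
|P_{1\bar2}|^2=\frac{|z_2|^2}4,
\]
so $P$ is a solution on $\bC^2$ by \ref{P2}. The function $g(w)-8|w-a|$ is
subharmonic on $D(0,2)$, because $\Delta|w-a|=|w-a|^{-1}\le\delta^{-1}$. By
\ref{P1}, the plurisubharmonic function
\[
\underline u=P+\bigl(g(z_1)-8|z_1-a|\bigr)
=g(z_1)-|z_1-a|\,(4-|z_2|^2)
\]
satisfies $(dd^c\underline u)^2\ge\beta_2$ in $B$. On $\partial B$ we have
$\underline u\le g=u$. Hence $u\ge\underline u\ge g(z_1)-4|z_1-a|$ in $B$,
by \ref{P3}. Now take the supremum over $a\in E$.
\end{proof}

\subsection{Construction}
Let $E$ be the middle-thirds Cantor set built on $[0,\frac12]$, let $\nu$
be its natural probability measure, and let $d=\log2/\log3$, so that
$\frac12<d<\frac34$. At stage $j$ there are $2^j$ intervals of length
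$3^{-j}/2$ and mass $2^{-j}$, separated by gaps of at least that length.
Consequently,
\begin{equation}\label{cantor}
\lambda(\{\delta<r\})\le Cr^{2-d},\qquad\nu(D(w,r))\le Cr^d
\qquad(w\in\bC,\ 0<r\le1).
\end{equation}
As $2-d>5/4$, the first bound gives $\delta^{-1}\in L^{5/4}(D(0,2))$. By
H\"older's inequality, the finite measure
\[
\sigma=\nu+8\delta^{-1}\lambda|_{D(0,2)}
\]
satisfies $\sigma(D(w,r))\le Cr^{2/5}$ for $r\le1$. Put
\[
g(w)=\frac1{2\pi}\int\log|w-\xi|\,d\sigma(\xi),
\]
so that $\Delta g=\sigma$. Replacing $|w-\xi|$ by $\max(|w-\xi|,\eps)$
changes the integral by $\int_0^\eps\sigma(D(w,r))\,dr/r\le C\eps^{2/5}$.
Thus $g$ is a uniform limit of continuous functions. Let
$u_4\in C(\overline B)$ be the solution with boundary values $g(z_1)$ given
by \ref{P3}.

\subsection{The singular part of the Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Proposition~\ref{prop:bar}, $|u_4-g(z_1)|\le4\delta(z_1)$ in $B$.
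Mollifying the indicator function of $\{\delta<\eps/2\}$ at scale $\eps/4$
gives a function $\chi_\eps(z_1)$ with values in $[0,1]$, equal to $1$ on
$E$, supported in $\{\delta<\eps\}$, and with $C^2$ norm at most
$C\eps^{-2}$. For $\eta\in C_c^\infty(B)$, \eqref{cantor} gives
\[
\left|\int_B\chi_\eps\eta\,(\Delta u_4-\sigma\otimes\lambda)\right|
=\left|\int_B(u_4-g)\,\Delta(\chi_\eps\eta)\right|
\le C_\eta\,\eps\cdot\eps^{-2}\cdot\eps^{2-d}.
\]
The right-hand side tends to $0$ with $\eps$, since $d<1$. By dominated
convergence, the Radon measures $\Delta u_4$ and $\sigma\otimes\lambda$
have the same restriction to $(E\times\bC)\cap B$, namely
$\nu\otimes\lambda$. In particular, $\Delta u_4$ gives mass $\pi$ to the
Lebesgue null set $E\times\bD\subset\bD^2$. The restriction of $u_4$ to
$\overline{\bD^2}$ is the required solution.
\end{proof}

\end{document}
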